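\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{crl}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem{exa}{Example}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Pt}{{\mathcal P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\title{The Universal Parity of Virtual and Flat Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilyutko, Manturov and Nikonov found the universal parity for free knots and for knots on a fixed surface. We find it for every virtual knot and every flat knot, together with its oriented version. The coefficient group is a direct sum of two parts. The first part is finitely generated and comes from the surface of minimal genus. For a non-trivial flat knot it is the first homology of the quotient of this surface by the symmetry group of the knot, modulo the class of the knot. The second part is free on the irreducible representatives of the knot on once-punctured surfaces, one of them being omitted.

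It follows that, for a knot without symmetries, the homological parity of the minimal surface extends to all virtual diagrams. It also follows that every knot, even the unknot, carries a continuum of $\Z_2$-valued parities.
\end{abstract}

\tableofcontents

\section{Introduction}

A parity, in the sense of Manturov~\cite{Man}, labels the crossings of all diagrams of a knot in agreement with the Reidemeister moves. In~\cite{IMN}, Ilyutko, Manturov and Nikonov allowed the labels to lie in an abelian group and introduced the \emph{universal parity}, through which all the others factor. They computed it in two of the four theories they considered. For free knots it is the Gaussian parity, and for knots on a fixed surface it is the homological parity. For virtual and flat knots the surface changes under stabilisation, and they obtained only particular parities.

Nikonov later introduced oriented parities and found the universal parity functors, again for free knots and for a fixed surface~\cite{NFun}. He posed the problem of describing the parities on virtual knots and constructed new ones from based matrices~\cite{NBas}. The result closest to ours is his theorem~\cite{NInt} that oriented parities on a virtual knot correspond to certain invariant $1$-cycles on its diagrams. It yields further series of examples, but it does not say which invariant cycles exist. To our knowledge, the universal parity has not been computed for any virtual or flat knot.

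Our aim is to compute it for all of them. We show that the group of the universal oriented parity of a knot $\K$ is
$$
Q/\langle\kappa\rangle\ \oplus\ \Z[\Pt\setminus\{P_0\}],
$$
and that the group of the universal parity of~\cite{IMN} is its reduction modulo~$2$. Here $\Pt$ is the infinite set of representatives of $\K$ on once-punctured surfaces which admit no destabilisation, $P_0$ is one of them, and $\kappa$ is the class of the knot. If the minimal surface $S$ of $\K$ is a sphere, then $Q=\Z$. Otherwise a finite group $\Gamma$ of symmetries of the knot acts on $S$. Then $Q=H_1(S/\Gamma)$ for flat knots and for hyperbolic virtual knots, and in general $Q$ is an extension of $H_1(S/\Gamma)$ by a finite group, which we describe.

The main step is to show that an invariant cycle given on diagrams of genus less than $g$ always extends to genus $g$, and to find all the extensions. For this we lift diagrams to a canonical covering of smaller genus. The idea of deleting crossings to reach a smaller surface is due to Manturov~\cite{MProj}, and Boden and Rushworth~\cite{BR} realised such deletions by lifting to coverings. We also use surgery on vertical annuli in the manner of Kuperberg~\cite{Kup}, and Nikonov's probes~\cite{NTop}.

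Section~\ref{sec:def} contains the definitions and the known results that we need. In Section~\ref{sec:supp} we study a knot on a surface of non-minimal genus. In Section~\ref{sec:uni} we prove the main theorem and compute the group $Q$. Section~\ref{sec:app} gives some consequences.

\section{Basic definitions}\label{sec:def}

Throughout, $\K$ is an oriented virtual or flat knot, $A$ is an abelian group, and $I=[0,1]$. Surfaces are connected and oriented, and diffeomorphisms preserve orientation. We write $\Z[X]$ for the free abelian group on a set $X$, and $A^X$ for the group of all maps $X\to A$.

\subsection{Diagrams on surfaces}

Let $F$ be a surface without boundary. Denote by $\E(F)$ the space of smooth embeddings $S^1\to F\times(0,1)$ representing $\K$ in the virtual case, and the space of smooth maps $S^1\to F$ representing $\K$ in the flat case. For $K\in\E(F)$ let $|K|$ be the image of $K$ in $F$. Generic elements of $\E(F)$ are \emph{diagrams}. Two diagrams are \emph{equivalent in $F$} if they lie in one component of $\E(F)$, i.e.\ if they are related by isotopies and Reidemeister moves in $F$.

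An \emph{isomorphism} of diagrams is a diffeomorphism of their regular neighbourhoods taking one diagram to the other. Diagrams on surfaces up to isomorphism are the same as planar virtual (or flat) diagrams up to detour moves, and Reidemeister moves on the latter correspond to moves in discs on closed surfaces~\cite{CKS,KK}. Every isomorphism is realised by planar isotopies and detour moves.

The \emph{genus} of a diagram is the genus of its regular neighbourhood. We denote by $g_0$ the least genus of a diagram of $\K$. A diagram $D$ on a closed surface $S$ is \emph{cellular} if all its regions are discs. This holds if and only if $D$ and $S$ have the same genus, and if and only if $D$ meets every non-separating simple closed curve. An isomorphism of cellular diagrams extends to the surfaces.

The next theorem is due to Kuperberg~\cite{Kup} for virtual knots. For flat knots it is proved in~\cite{IMN2}; see also~\cite[Lemma~2.1]{CFS}.

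\begin{theorem}\label{thm:kup}
Let $S$ be a closed surface of genus $g$. If $g=g_0$, the diffeomorphisms of $S$ act transitively on the components of $\E(S)$. If $g>g_0$, every component of $\E(S)$ contains a non-cellular diagram.
\end{theorem}

\subsection{Parities and invariant cycles}

The oriented smoothing at a crossing $v$ splits a diagram $D$ into two halves. Let $D_v$ be the left one. The classes $[D_v]$ form a basis of $H_1(D)/[D]$. If $\Delta$ is the monogon, bigon or triangle of a Reidemeister move, then in this group $[\partial\Delta]=\sum_v\epsilon(v)[D_v]$, where $v$ runs over the vertices of $\Delta$ and $\epsilon(v)=\pm1$.

\begin{definition}[\cite{NFun,NInt}]
An \emph{oriented parity} on $\K$ with coefficients in $A$ assigns an element $p_D(v)\in A$ to each crossing $v$ of each diagram $D$ of $\K$, so that
\begin{enumerate}
\item isomorphisms and moves preserve the values at the surviving crossings;
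\item $\sum_v\epsilon(v)p_D(v)=0$ for the monogon, bigon or triangle of any move.
\end{enumerate}
Omitting the signs $\epsilon(v)$, we get the definition of a \emph{parity} from~\cite{IMN}. An (oriented) parity is \emph{universal} if every (oriented) parity is obtained from it by a unique homomorphism of coefficient groups.
\end{definition}

Let $A_u$ and $A_u^{or}$ be the groups of the universal parity and of the universal oriented parity. Every parity satisfies $2p=0$, see~\cite{IMN,NFun}. So parities are exactly the oriented parities with $2p=0$, and $A_u=A_u^{or}\otimes\Z_2$.

An element of $H_1(D;A)$ is a $1$-cycle in the graph $D$, so it has a coefficient on each edge.

\begin{definition}
An \emph{invariant cycle of level $g$} is a family of cycles $\alpha_D\in H_1(D;A)$, one for each diagram of $\K$ of genus at most $g$, such that
\begin{enumerate}
\item the family is respected by isomorphisms;
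\item if $D$ and $D'$ differ by a move in a disc $B$ on a closed surface of genus at most $g$, then $\alpha_D$ and $\alpha_{D'}$ have the same coefficients outside $B$.
\end{enumerate}
These families form a group $Z_g(A)$. The elements of $Z(A)=\varprojlim Z_g(A)$ are called \emph{invariant cycles}. An invariant cycle is \emph{normalised} if the intersection numbers $D\cdot\alpha_D$ vanish.
\end{definition}

If $\alpha\in Z_g(A)$ and $F$ has genus at most $g$, then the class of $\alpha_D$ in $H_1(F;A)$ is preserved by moves in $F$. In particular, for an invariant cycle the element $D\cdot\alpha_D$ is the same for all diagrams.

\begin{theorem}[Nikonov {\cite[Section~2]{NInt}}]\label{thm:nik}
The formula $p_D(v)=D_v\cdot\alpha_D$ gives a bijection between normalised invariant cycles and oriented parities.
\end{theorem}

\begin{rk}
The theorem is stated in~\cite{NInt} for virtual knots. There the coefficient of $\alpha_D$ on an edge is recovered as the parity of a crossing created by a second move of this edge with itself. Hence $p$ is independent of the over/under information if and only if $\alpha$ is. Every flat move underlies a move of virtual diagrams. So the flat case follows by applying the theorem to all virtual knots lying over $\K$.
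\end{rk}

\subsection{Two facts on thickened surfaces}

In the virtual case we use the following results.

\begin{itemize}
\item[(W)] (Waldhausen~\cite[\S3]{Wal}.) Let $S$ be a closed surface of positive genus. A finite disjoint union of incompressible annuli in $S\times I$, each joining $S\times0$ to $S\times1$, is ambient isotopic to a union of vertical annuli. A connected incompressible surface whose boundary is empty or lies in $S\times0$ is parallel into $S\times0$.
\item[(H)] (Hatcher~\cite{Hat1,Hat2}; see also~\cite[Section~2.2]{NTop}.) For a compact surface $F$, the group $\C(F)$ of diffeomorphisms of $F\times I$ which are the identity on $F\times0\cup\partial F\times I$ is weakly contractible.
\end{itemize}

\section{The support of a knot}\label{sec:supp}

\subsection{The canonical covering}

Let $F$ be a closed surface of positive genus, possibly with one point removed. Call a compact connected subsurface $\Sigma\ne F$ \emph{essential} if no component of $F\setminus\Sigma$ is an open disc. Then $\pi_1(\Sigma)$ injects into $\pi_1(F)$.

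For a diagram $D$ in $F$, let $N_F(D)$ be the union of a regular neighbourhood of $D$ with all the disc regions of $D$. It is essential unless it equals $F$. Its fundamental group $H(D)\subset\pi_1(F)$ is the image of $\pi_1(D)$. The base point is always the image of $1\in S^1$. Thus a path in $\E(F)$ identifies the fundamental groups of $F$ at its two ends, and we call this identification \emph{transport}.

\begin{definition}
A diagram is \emph{tight} in $F$ if no diagram equivalent to it in $F$ has fewer crossings.
\end{definition}

\begin{lemma}\label{lem:supp}
Let $D$ be a diagram inside an essential subsurface $\Sigma\subset F$, and let $K_t$ be a path in $\E(F)$ from a tight diagram $D_0$ to $D$. Then
\begin{enumerate}
\item the transport along $K_t$ takes $H(D_0)$ into $\pi_1(\Sigma)$;
\item a compactly supported isotopy of $F$ takes $D_0$ to a diagram which is equivalent to $D$ inside $\Sigma$.
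\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde F\to F$ be the covering corresponding to $\pi_1(\Sigma)$. It consists of a homeomorphic lift of $\Sigma$, which we identify with $\Sigma$, and of open collars attached to its boundary. Shrinking the collars, we get an embedding $r\colon\widetilde F\to\operatorname{int}\Sigma$ which is isotopic to the identity and is the identity near $D$.

Lift the path $K_t$ so that it ends at $D\subset\Sigma$, and apply $r$. We get a path inside $\Sigma$ from a diagram $D'$ to $D$. The crossings of $D'$ are those crossings of $D_0$ whose two branches lift to the same sheet. But $D'$ is equivalent to $D_0$ in $F$, and $D_0$ is tight. So every crossing survives, and the whole graph $D_0$ lifts to $\widetilde F$. This proves the first claim.

It follows that $N_F(D_0)$ lifts as well. The composition of this lift with $r$ is an orientation-preserving embedding $N_F(D_0)\to\Sigma$. It takes $D_0$ to $D'$ and is homotopic in $F$ to the inclusion. Homotopic orientation-preserving $\pi_1$-injective embeddings of a compact surface in $F$ are ambient isotopic (a standard consequence of~\cite{Eps}). This proves the second claim.
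\end{proof}

For the rest of this section $S$ is a closed surface of genus $g>g_0$. By Theorem~\ref{thm:kup} and Lemma~\ref{lem:supp}, tight diagrams in $S$ are not cellular. Applying the first claim of the lemma in both directions, we see that the transport along any path between tight diagrams $D_0$ and $D_1$ takes $H(D_0)$ onto $H(D_1)$.

For $K\in\E(S)$ we may therefore transport $H(D_0)$ from any tight diagram along any path, and the resulting subgroup of $\pi_1(S)$ depends only on $K$. It contains the class of $K$. Let $\widetilde S\to S$ be the corresponding pointed covering, and let $\widetilde K$ be the lift of $K$ starting at the base point. We call $\widetilde K$ the \emph{canonical lift}. By construction it has the following properties.
\begin{itemize}
\item It commutes with diffeomorphisms of $S$ and varies continuously along paths in $\E(S)$.
\item The surface $\widetilde S$ is diffeomorphic to the interior of $N_S(D_0)$, so its genus is less than $g$.
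\item For a tight diagram the projection $\widetilde D_0\to D_0$ is an isomorphism. Hence $\widetilde K$ always represents $\K$.
\end{itemize}

\subsection{Paths between destabilisable representatives}

Let $\R\subset\E(S)$ be the open set of those $K$ for which $|K|$ misses some non-separating simple closed curve. The diagrams in $\R$ are exactly the non-cellular ones.

\begin{lemma}\label{lem:path}
Every path in $\E(S)$ with both ends in $\R$ is homotopic, with fixed ends, to a path in $\R$.
\end{lemma}

\begin{proof}
Apply the second claim of Lemma~\ref{lem:supp} with $\Sigma=N_S(D)$. It shows that every non-cellular diagram $D$ is joined within $\R$ to any given tight diagram of its component. So $\R$ meets each component of $\E(S)$ in a path-connected set, and it suffices to consider loops at one point of this set.

\emph{The flat case.} Give $S$ a metric of constant curvature. The inclusion, in a component of $\E(S)$, of the set of its constant speed geodesics is a weak homotopy equivalence. (For the trivial class these are the constant loops.) We claim that all these geodesics lie in $\R$. This is clear for constant loops and for the torus. On a hyperbolic surface, some curve of the component misses a non-separating curve $c$. Then the geodesic either misses the geodesic representative of $c$ or runs along it, and in both cases it lies in $\R$. The lemma follows.

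\emph{The virtual case.} Let $K_t$ be a loop at $K\in\R$, and let $c,c'$ be disjoint parallel non-separating curves missing $|K|$. By a \emph{wall} we mean a properly embedded annulus in $S\times I$ which is disjoint from $K$ and joins a curve in $S\times0$ isotopic to $c$ with $S\times1$. For a wall $W$, use (W) to choose an ambient isotopy $\psi_t$ such that $\psi_0=\id$ and $\psi_1(W)$ is vertical. Then $\psi_t(K)$ is a path from $K$ to $\R$. Let $s(W)$ be its homotopy class, the end being allowed to move in $\R$.

1) \emph{The class $s(W)$ does not depend on $\psi_t$.} It is enough to consider an isotopy $\psi_t$ from the identity such that $\psi_1$ takes a vertical annulus $V$ to a vertical annulus, and to deform it, with fixed ends, to an isotopy which keeps $V$ vertical. Write $\psi_t=(h_t\times\id)\circ\chi_t$ with $\chi_t\in\C(S)$. Then $\chi_1(V)=V$. Isotope $\chi_1$ to be the identity near $V$, and apply (H) to the surface cut along the base of $V$. This joins $\chi_1$ to the identity by a path in $\C(S)$ preserving $V$. By (H) for $S$, this path is homotopic to $\chi_t$, as required.

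2) \emph{Disjoint walls have the same class.} Indeed, by (W) one isotopy makes both of them vertical.

3) \emph{Walls $W,W'$ with disjoint boundaries have the same class.} Make them transverse, and use induction on the number of circles in $W\cap W'$. Such a circle bounds a disc in $W$ if and only if it bounds one in $W'$. If there is a circle of this kind, take an innermost disc in $W'$ and substitute it for the disc in $W$ with the same boundary. Otherwise, take the circle nearest to $S\times0$ on $W'$, and substitute the part of $W'$ below it for the part of $W$ below it. In both cases a small push gives a wall $W''$ which is disjoint from $W$ and from $\partial W'$, and which meets $W'$ in fewer circles. So $s(W)=s(W'')=s(W')$.

Now extend $K_t$ to an ambient isotopy $\phi_t$ fixed on the boundary. The wall $c\times I$ has the class of the constant path, and the wall $\phi_1^{-1}(c'\times I)$ has the class of $K_t$. By 3) these classes coincide. Hence the loop is homotopic to a loop in $\R$.
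\end{proof}

\section{The universal parity}\label{sec:uni}

For a closed surface $S$ of genus $g\ge g_0$, let $G$ be its diffeomorphism group, and put
$$
Y=\E(S)\times S,\qquad \Omega=\{(K,x)\in Y: x\notin|K|\}.
$$

\begin{definition}
A \emph{pointed type} of genus $g$ is a $G$-orbit of components of $\Omega$. Equivalently, it is a diagram $D$ of $\K$ in $S$ with a point $x\notin D$, up to diffeomorphisms and moves away from $x$. A pointed type is \emph{irreducible} if all its diagrams are cellular in $S$. We denote by $\Pt_g$ the set of irreducible pointed types of genus $g$, and put $\Pt=\bigsqcup_{g\ge g_0}\Pt_g$.
\end{definition}

All pointed types of genus $g_0$ are irreducible. For a $G$-space $X$ write $X_{hG}=EG\times_GX$. Taking $g=g_0$, define
$$
Q=\operatorname{coker}\bigl(H_1(\Omega_{hG})\to H_1(Y_{hG})\bigr).
$$
For $K\in\E(S)$ the inclusion $\{K\}\times S\subset Y$ induces a homomorphism $\iota\colon H_1(S)\to Q$. Put $\kappa=\iota[K]$. By Theorem~\ref{thm:kup} this element does not depend on $K$.

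\begin{theorem}\label{thm:main}
Let $\K$ be a virtual or flat knot, and let $P_0\in\Pt_{g_0}$. Then
\begin{align*}
A_u^{or}&\cong Q/\langle\kappa\rangle\ \oplus\ \Z[\Pt\setminus\{P_0\}],\\
A_u&\cong (Q/\langle\kappa\rangle)\otimes\Z_2\ \oplus\ \Z_2[\Pt\setminus\{P_0\}].
\end{align*}
On a diagram $D$ of genus $g_0$ the universal parity takes values in the first summand and is given by $v\mapsto\iota[D_v]$.
\end{theorem}

We deduce the theorem from Lemmas~\ref{lem:fixed} and~\ref{lem:ext}. The group $Q$ is computed afterwards, in Theorems~\ref{thm:zero}, \ref{thm:flat} and~\ref{thm:virt}.

\subsection{Invariant cycles on one surface}

Let $Z(S;A)$ be the group of families of cycles $\alpha_D$, given for the diagrams of $\K$ in $S$, which are invariant under $G$ and under moves in $S$. Let $H_1(Y,\Omega)_G$ denote the group of coinvariants.

\begin{lemma}\label{lem:fixed}
There is an isomorphism $Z(S;A)\cong\Hom(H_1(Y,\Omega)_G,A)$, $\alpha\mapsto\lambda$, characterised by
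\begin{equation}\label{eq:lam}
\lambda(\{D\}\times\sigma)=\sigma\cdot\alpha_D
\end{equation}
for all diagrams $D$ and all paths $\sigma$ in $S$ with ends outside $D$.
\end{lemma}

\begin{proof}
Every component of $Y$ meets $\Omega$, so $H_1(Y,\Omega)$ is generated by paths with ends in $\Omega$. Subdivide such a path $(K_t,x_t)$ so that on each piece all the sets $|K_t|$ miss some point $y_i$. Since $Y$ is a product, we can deform the path to one which alternately moves $K$, keeping $x=y_i$, and moves $x$, keeping $K$ equal to a diagram. The steps of the first kind lie in $\Omega$. Thus the paths $\{D\}\times\sigma$ generate $H_1(Y,\Omega)$, and \eqref{eq:lam} determines $\lambda$.

Let $\lambda$ be given. Its restriction to $\{D\}\times S$ is an element of $H^1(S,S\setminus D;A)\cong H_1(D;A)$, and this is the unique cycle $\alpha_D$ satisfying~\eqref{eq:lam}. Its coefficient on an edge is the value of $\lambda$ on a short transversal. A move away from the transversal gives a homotopy of this relative cycle in $(Y,\Omega)$. So $\alpha\in Z(S;A)$.

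Conversely, let $\alpha$ be given. For $K\in\E(S)$ and a path $\sigma$ with ends $y,z\notin|K|$, put $\ell(K,\sigma)=\sigma\cdot\alpha_D$, where $D$ is a diagram close to $K$. Any two such diagrams are equivalent in $S\setminus\{y,z\}$. Hence $\ell$ is well defined, locally constant, and additive in $\sigma$. Consider the triples $(K,\sigma,a)$ with $\sigma(1)\notin|K|$ and $a\in A$, modulo the relation
$$
(K,\sigma,a)\sim(K,\sigma',a+\ell(K,\sigma^{-1}\sigma'))\quad\text{for }\sigma(0)=\sigma'(0).
$$
With the projection to $(K,\sigma(0))$ they form a principal $A$-covering of $Y$. Constant paths with $a=0$ give a section over $\Omega$. The holonomy along paths with ends in $\Omega$, measured by this section, is a $G$-invariant homomorphism $\lambda\colon H_1(Y,\Omega)\to A$ satisfying~\eqref{eq:lam}.
\end{proof}

\subsection{Raising the genus}

For a locally constant function $\Psi\colon S\setminus D\to A$, let $d\Psi\in H_1(D;A)$ be the cycle such that $\sigma\cdot d\Psi=\Psi(\sigma(1))-\Psi(\sigma(0))$ for all paths $\sigma$ with ends outside $D$. Up to sign, it is the boundary of $\Psi$ regarded as a $2$-chain.

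\begin{lemma}\label{lem:ext}
For $g>g_0$ there is an isomorphism
$$
Z_{g-1}(A)\times A^{\Pt_g}\to Z_g(A),\qquad(\beta,\psi)\mapsto\alpha,
$$
natural in $A$, such that $\alpha$ restricts to $\beta$.
\end{lemma}

\begin{proof}
Let $S$ be a closed surface of genus $g$, and let $\beta\in Z_{g-1}(A)$.

1) \emph{A first approximation.} For a diagram $D\subset S$, the canonical lift $\widetilde D$ is a diagram of $\K$ of genus less than $g$. Let $\beta^\flat_D\in H_1(D;A)$ be the image of $\beta_{\widetilde D}$ under the projection $\widetilde D\to D$. A move in a disc $B\subset S$ lifts to moves and isotopies in finitely many discs of $\widetilde S$ lying over $B$. So it does not change the coefficients of $\beta^\flat_D$ outside $B$, and $\beta^\flat\in Z(S;A)$. For a tight diagram we have $\beta^\flat_D=\beta_D$. For other non-cellular diagrams this may fail, and we now correct it.

2) \emph{The correction.} Let $D$ be non-cellular, and put $W=N_S(D)$. The surface $W$ has genus less than $g$. So the class of $\beta_D-\beta^\flat_D$ in $H_1(W;A)$ is preserved by moves inside $W$. By Lemma~\ref{lem:supp}, such moves take $D$ to a tight diagram, so this class is zero. Therefore there is a unique locally constant function $\Psi_D$ on $S\setminus D$ which vanishes on the non-disc regions and satisfies
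\begin{equation}\label{eq:cor}
\beta_D=\beta^\flat_D+d\Psi_D.
\end{equation}

3) \emph{For non-cellular $D$, the value $\Psi_D(x)$ depends only on the pointed type of $(D,x)$.} It is clearly invariant under diffeomorphisms.

Suppose that diagrams $E,E'$ inside $W$ differ by a move in a disc $B\subset W\setminus\{x\}$. Their disc regions lie in $W$, because $W$ is essential. So $\Psi_E$ and $\Psi_{E'}$ vanish outside $W$. By~\eqref{eq:cor} they have the same jumps outside $B$. Since $S\setminus B$ is connected, they agree outside $B$. Thus moves inside $W\setminus\{x\}$ preserve the value at $x$.

Now put $F=S\setminus\{x\}$, and fix a diagram $D_0$ which is tight in $F$ and equivalent to $D$ in $F$. Apply Lemma~\ref{lem:supp} to the subsurface $N_F(D)\subset W\setminus\{x\}$ of $F$. We get a diffeomorphism $f$ of $S$ fixing $x$ such that $f(D_0)$ is equivalent to $D$ inside $W\setminus\{x\}$. Hence $D_0$ is non-cellular, and
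$$
\Psi_D(x)=\Psi_{f(D_0)}(x)=\Psi_{D_0}(x).
$$
The same $D_0$ serves for every non-cellular diagram equivalent to $D$ in $F$. This proves the claim.

4) \emph{The extension.} By 3) we have a function on the reducible pointed types of genus $g$. Extend it by $\psi$ to a function $\Psi$ on all pointed types of genus $g$. For every diagram $D\subset S$ put
\begin{equation}\label{eq:ext}
\alpha_D=\beta^\flat_D+d\,\Psi(D,\cdot\,).
\end{equation}
A move in a disc does not change the pointed types at points outside this disc. So both terms belong to $Z(S;A)$. By~\eqref{eq:cor}, $\alpha_D=\beta_D$ for non-cellular $D$. Isomorphisms of cellular diagrams extend to $S$. Hence \eqref{eq:ext} defines an element of $Z_g(A)$ which restricts to $\beta$. The construction is additive in $(\beta,\psi)$ and natural in $A$.

5) \emph{Bijectivity.} If $\alpha=0$, then $\beta=0$ and $\Psi(D,\cdot\,)$ is constant for each $D$. This constant is preserved by moves and is zero for non-cellular diagrams. By Theorem~\ref{thm:kup}, $\psi=0$.

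For surjectivity it remains to consider $\alpha\in Z_g(A)$ with zero restriction to level $g-1$. Let $\lambda$ correspond to $\alpha$ by Lemma~\ref{lem:fixed}, and put $\Omega_\R=\Omega\cap(\R\times S)$. As in the proof of that lemma, a path in $\R\times S$ with ends in $\Omega_\R$ is homologous to a sum of paths $\{D\}\times\sigma$ with $D$ non-cellular. So $\lambda$ vanishes on it. By Lemma~\ref{lem:path}, $\lambda$ vanishes on \emph{every} path in $Y$ with ends in $\Omega_\R$.

For $\omega\in\Omega$, define $\Psi(\omega)$ to be the value of $\lambda$ on a path from $\Omega_\R$ to $\omega$. Such a path exists by Theorem~\ref{thm:kup}, and the value does not depend on its choice. The function $\Psi$ is locally constant, $G$-invariant, and zero on reducible pointed types. By~\eqref{eq:lam}, $\alpha_D=d\,\Psi(D,\cdot\,)$. Thus $\alpha$ is the image of $(0,\Psi|_{\Pt_g})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
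Let $S$ have genus $g_0$. All diagrams of $\K$ in $S$ are cellular, so $Z_{g_0}(A)=Z(S;A)$. By Lemmas~\ref{lem:fixed} and~\ref{lem:ext} we have, naturally in $A$,
$$
Z(A)\cong\Hom(U,A),\qquad U=H_1(Y,\Omega)_G\oplus\bigoplus_{g>g_0}\Z[\Pt_g].
$$
Since $H_0(Y,\Omega)=0$, the spectral sequence of the Borel construction gives $H_1(Y,\Omega)_G=H_1(Y_{hG},\Omega_{hG})$. The space $Y_{hG}$ is connected by Theorem~\ref{thm:kup}, and the set of components of $\Omega_{hG}$ is $\Pt_{g_0}$. So the sequence of the pair becomes
$$
0\to Q\to H_1(Y,\Omega)_G\to\Z[\Pt_{g_0}]\to\Z\to0.
$$
The kernel of the last map is free on the elements $P-P_0$ with $P\ne P_0$. Therefore $U\cong Q\oplus\Z[\Pt\setminus\{P_0\}]$.

The element $D\cdot\alpha_D$ may be computed on a diagram of genus $g_0$. By~\eqref{eq:lam} it equals $\lambda(\kappa)$, and on such a diagram $D_v\cdot\alpha_D=\lambda(\iota[D_v])$. By Theorem~\ref{thm:nik}, oriented parities with coefficients in $A$ correspond, naturally in $A$, to homomorphisms $U/\langle\kappa\rangle\to A$. Hence $A_u^{or}=U/\langle\kappa\rangle$, and the universal parity has the stated form in genus $g_0$. Tensoring with $\Z_2$ gives $A_u$.
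\end{proof}

\begin{rk}
Parities also make sense for unoriented knots. By Theorem~\ref{thm:nik} they correspond to normalised invariant cycles with $2\alpha=0$, given on the diagrams with both orientations and unchanged by reversal. Modulo~$2$ the constructions above commute with reversal. So the formula for $A_u$ remains true if $\E(S)$ includes both orientations of the knot and $G$ is replaced by $G\times\Z_2$, the second factor reversing the knot.
\end{rk}

In the rest of this section $S$ has genus $g_0$.

\subsection{Knots of genus zero}

\begin{theorem}\label{thm:zero}
If $g_0=0$, then $\Pt_0$ has one element, $Q\cong\Z$ and $\kappa=0$.
\end{theorem}

\begin{proof}
Any two diagrams of $\K$ in the plane are equivalent in the plane, which gives the first claim. So $Q=H_1(Y,\Omega)_G$. The coefficient of $\alpha\in Z_0(A)$ on an edge depends only on the long planar knot obtained by cutting this edge. All these long knots are equivalent: a long classical knot is determined by its closure, and long flat planar knots are trivial. Thus $\alpha_D=a[D]$ for a constant $a\in A$, and every constant occurs. By Lemma~\ref{lem:fixed}, $Q\cong\Z$. Finally, $\kappa=0$ because $H_1(S^2)=0$.
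\end{proof}

\subsection{Flat knots}

Let $\K$ be flat and $g_0>0$. Every curve on a torus can be homotoped off a non-separating curve, so $g_0\ge2$. A curve $K\in\E(S)$ fills $S$. Hence the stabiliser $\Gamma$ of its oriented homotopy class in the mapping class group is finite, and it is realised by isometries of a hyperbolic metric. For these standard facts, and for the Birman exact sequence used below, see~\cite{FM}.

\begin{theorem}\label{thm:flat}
For a flat knot with $g_0>0$ we have $Q\cong H_1(S/\Gamma)$, and $\iota$ is induced by the projection $S\to S/\Gamma$. Here $S/\Gamma$ is regarded as a closed surface.
\end{theorem}

\begin{proof}
Take $K$ to be a geodesic, and fix $y\notin|K|$. Let $G_y\subset G$ be the stabiliser of $y$, and put $\E_y=\E(S\setminus\{y\})$. Since $G$ is transitive on $S$, we have
$$
Y_{hG}\simeq\E(S)_{hG_y},\qquad\Omega_{hG}\simeq(\E_y)_{hG_y}.
$$
The fibration over $BG_y$ gives an exact sequence
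$$
\pi_1(\E(S),K)\to\pi_1(Y_{hG})\to\Lambda\to1,
$$
where $\Lambda$ is the preimage of $\Gamma$ in the mapping class group of $(S,y)$. By the Birman exact sequence, $\Lambda$ is the Fuchsian group of all lifts of $\Gamma$ to $\mathbb H^2$, and $\pi_1(S)$ maps onto the group of deck transformations.

The group $\pi_1(\E(S),K)$ is generated by a loop of reparametrisations of $K$, and this loop lies in $\E_y$. So $Q$ is the quotient of $\Lambda^{ab}$ by the stabilisers of those components of $\E_y$ which consist of curves homotopic to $K$ in $S$. Such curves fill $S\setminus\{y\}$. Hence the stabilisers are finite and consist of rotations of $\mathbb H^2$.

Conversely, a rotation in $\Lambda$ covers an isometry $h\in\Gamma$ with a fixed point $z$. The curve $K'$ running to the left of $K$ at a small constant distance misses $z$, and $h$ takes it to a reparametrisation of itself. Moving $z$ to $y$ by an isotopy, we see that a conjugate of the rotation stabilises a component of $\E_y$.

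Thus $Q$ is the abelianisation of the quotient of $\Lambda$ by all its rotations. This quotient is $\pi_1(S/\Gamma)$ by~\cite{Arm}.
\end{proof}

\subsection{Virtual knots}

Let $\K$ be virtual and $g_0>0$. Put $M=S\times I$, and fix $K\in\E(S)$ and a point $y\in S\times0$. A \emph{symmetry} is a diffeomorphism of $M$ which fixes $y$ and fixes $K$ pointwise. Let $\Pi$ be the group of isotopy classes of symmetries. A \emph{probe} is an arc from $y$ to $S\times1$ which misses $K$ and is ambient isotopic in $M$ to a vertical arc, cf.~\cite{NTop}. Let $\Pi_0$ be the normal subgroup of $\Pi$ generated by the symmetries which preserve some probe.

Let $X$ be the exterior of $K$ in $M$. The knot does not lie in a ball, so $X$ is irreducible and has incompressible boundary. Let $X_0$ be the piece of its canonical torus decomposition~\cite{JS} which contains $S\times0$.

\begin{lemma}\label{lem:jsj}
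Each component of the closure of $M\setminus X_0$ is a solid torus or lies in a ball. The manifold $X_0$ has a finite volume hyperbolic structure in which the boundary tori are cusps and the other boundary components are totally geodesic.
\end{lemma}

\begin{proof}
By (W), a torus in $X$ which is incompressible in $M$ is parallel in $M$ to both boundary components, and so is parallel in $X$ to one of them. Hence the tori of the decomposition, as well as the torus around $K$, are compressible in $M$. As $M$ is irreducible, each of them bounds a solid torus or a region in a ball. This proves the first claim and shows that $S\times1\subset X_0$.

Consider an incompressible annulus in $X_0$ with one boundary curve on $S\times0$. The other curve cannot lie on $S\times1$, by (W) and the minimality of $S$. If it lies on $S\times0$, then by (W) the annulus is parallel in $M$ into $S\times0$. The solid torus of this parallelism cannot contain $K$, again by minimality, so the annulus is boundary parallel in $X$. Finally, suppose that the other curve lies on one of the remaining tori $T\subset\partial X_0$. The frontier of a neighbourhood of the union of the annulus and $T$ is an annulus of the previous kind. Then the incompressible torus $T$ lies in a solid torus in $X$, which is impossible. The same arguments apply to $S\times1$.

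So no essential annulus of $X_0$ meets $S\times\partial I$. In particular $X_0$ is not Seifert fibred. It is therefore atoroidal and has no essential annuli, and Thurston's hyperbolisation theorem~\cite{Thu} applies.
\end{proof}

Truncate the cusps invariantly under the isometry group. Let $\widetilde X_0\subset\mathbb H^3$ be the universal covering, and let $\widetilde S$ be its boundary component through a chosen lift of $y$. It is a hyperbolic plane or a horosphere.

A symmetry can be isotoped to preserve $X_0$. By Mostow rigidity and~\cite[Theorem~7.1]{Wal}, its restriction to $X_0$ is isotopic to a unique isometry. Lifting the symmetry so as to fix the lift of $y$, and then lifting the isotopy, we get an isometry of $\widetilde X_0$ preserving $\widetilde S$. It is determined by the induced automorphism of $\pi_1(X_0,y)$. This defines a homomorphism $\theta$ from $\Pi$ to the isometry group of $\widetilde S$. Put
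$$
\Lambda=\theta(\Pi),\qquad\Lambda_0=\theta(\Pi_0),\qquad\Gamma=\Lambda/\pi_1(S).
$$
Here $\pi_1(S)\subset\Lambda$ comes from pushing $y$ along loops. The group $\Gamma$ is finite, since it consists of isometries of $X_0$, and it acts on $S$. For $g_0\ge2$ it is the stabiliser of the isotopy class of $K$ in the mapping class group of $S$. We call $\K$ \emph{hyperbolic} if $X_0=X$.

\begin{theorem}\label{thm:virt}
For a virtual knot with $g_0>0$ we have $Q\cong(\Lambda/\Lambda_0)^{ab}$, and $\Lambda_0$ is generated by rotations of $\widetilde S$. Consequently there is an epimorphism $Q\to H_1(S/\Gamma)$ with finite kernel, whose composition with $\iota$ is induced by $S\to S/\Gamma$. It is an isomorphism if $\Gamma$ acts freely or if $\K$ is hyperbolic.
\end{theorem}

\begin{proof}
1) \emph{We have $Q=(\Pi/\Pi_0)^{ab}$.} By (H), the group $G$ is weakly equivalent to the group of diffeomorphisms of $M$ preserving $S\times0$. By Theorem~\ref{thm:kup} and isotopy extension, the latter group acts transitively on $Y$, and the stabiliser of $(K,y)$ is the group of symmetries. So $\pi_1(Y_{hG})=\Pi$.

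A path $(K_t,x_t)$ in $\Omega$ extends to an ambient isotopy carrying the vertical arcs $x_t\times I$ along. Hence a loop in $\Omega_{hG}$ gives a symmetry preserving a probe. Conversely, let a symmetry preserve a probe. After an ambient isotopy we may assume that the probe is vertical. By (H) for $S$ with a disc removed, the symmetry is isotopic to a product diffeomorphism through maps preserving this arc. The images of the knot under this isotopy give a loop in $\Omega_{hG}$ representing the symmetry.

2) \emph{We have $\ker\theta\subset\Pi_0$.} Let $\theta(f)=1$. Then $f|_{X_0}$ is isotopic to the identity by an isotopy in which $y$ traces a loop contractible in $X_0$, and hence in $S\times0$. So $f$ is isotopic, through symmetries, to a symmetry which is the identity on $X_0$. The latter is a product of symmetries, each supported in one component of the closure of $M\setminus X_0$. By Lemma~\ref{lem:jsj} such a component can be shrunk into a small ball or into a thin neighbourhood of a curve, so it misses some probe. Hence $f\in\Pi_0$, and $Q=(\Lambda/\Lambda_0)^{ab}$.

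3) \emph{A symmetry $f$ preserving a probe gives a rotation.} In the universal covering of $X$, the chosen lift of $f$ preserves a lift of the probe. So it preserves $\widetilde S$ and the lift $\widetilde S'$ of $S\times1$ at the other end of the probe. This remains true after isotoping $f$, relative to the boundary, to preserve $X_0$. Then the lift of $f$ preserves the unique boundary component of $\widetilde X_0$ which equals $\widetilde S'$ or separates it from $\widetilde S$. Thus the corresponding isometry of $\mathbb H^3$ preserves two distinct boundary components of $\widetilde X_0$. It fixes their common perpendicular, and so fixes a point of $\widetilde S$.

4) The quotient of $\Lambda$ by all its rotations is $\pi_1(S/\Gamma)$, see~\cite{Arm}. This gives the epimorphism. Its kernel is generated by finitely many elements of finite order, and it is trivial if $\Gamma$ acts freely.

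Let $\K$ be hyperbolic. A non-trivial rotation in $\Lambda$ covers an isometry of $X$ with a fixed point on $S\times0$. This isometry extends to a periodic diffeomorphism of $M$ preserving $K$ and its orientation. By Meeks and Scott~\cite[Theorem~8.1]{MS}, the extension is conjugate to a product map. So its fixed set consists of arcs isotopic to vertical ones. These arcs miss $K$, since otherwise the whole circle $K$ would be fixed. Slide the end of the relevant arc to $y$, and compose the map with a shift along $K$ supported near $K$. We get a symmetry which preserves a probe and induces a conjugate of the rotation. Hence $\Lambda_0$ contains all rotations.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Extending the homological parity}

The difficulty with stabilisation noted in~\cite{IMN} is that a homology class of one surface has no evident counterpart on another. The next statement, immediate from Theorems~\ref{thm:main}, \ref{thm:flat} and~\ref{thm:virt}, shows that on the minimal surface the only obstruction comes from symmetries.

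\begin{crl}
Let $\K$ be a virtual or flat knot with $g_0>0$, represented by $K$ on a surface $S$ of genus $g_0$, and let $q\colon S\to S/\Gamma$ be the projection. The labelling
$$
v\mapsto q_*[D_v]\in H_1(S/\Gamma)/q_*[K]
$$
of the diagrams equivalent to $K$ in $S$ extends to an oriented parity on all diagrams of $\K$. If $\Gamma$ is trivial, then
$$
A_u\cong H_1(S;\Z_2)/[K]\ \oplus\ \Z_2[\Pt\setminus\{P_0\}],
$$
and on these diagrams the universal parity is the homological parity of~\cite{IMN}.
\end{crl}

\begin{exa}
Let a flat knot with $g_0=2$ have a symmetry of order five, cf.\ the five-crossing example in~\cite{IMN}. By the Riemann--Hurwitz formula $S/\Gamma$ is a sphere, so $Q=0$. Hence every oriented parity vanishes on all genus two diagrams of this knot, whether or not they are symmetric.
\end{exa}

\subsection{Parities visible only in large genus}

\begin{lemma}\label{lem:inf}
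The set $\Pt_g$ is countably infinite for every $g\ge\max(g_0,1)$.
\end{lemma}

\begin{proof}
There are countably many diagrams, so $\Pt_g$ is at most countable. Give $F=S\setminus\{x\}$ a hyperbolic metric of finite area, so that the loop around $x$ acts on the upper half-plane as $z\colon w\mapsto w+1$. Let $k\in\pi_1(F)$ be represented by a diagram of $\K$. By pushing fingers over the rest of the diagram and across $x$, we can multiply $k$ by any conjugates of $z^{\pm1}$ without changing $\K$.

Choose $u_1,\dots,u_{2g}\in\pi_1(F)$ so that the geodesics from $\infty$ to $u_i(\infty)$ project to disjoint simple arcs cutting $F$ into a disc. Choose $u_{2g+1},u_{2g+2}\notin\langle z\rangle$ so that $u_1\cdots u_{2g+2}=k$. Then the element
$$
k_m=u_1z^mu_2z^m\cdots u_{2g+2}z^m
$$
is represented by a diagram of $\K$ for every $m$.

As $m\to\infty$, the cyclic conjugate of $k_m$ beginning with $u_i$ converges to the constant $u_i(\infty)$, uniformly on compact subsets of $\mathbb R$. So its axis converges to the geodesic from $\infty$ to $u_i(\infty)$. All simple closed geodesics of $F$ lie in one compact part of $F$. For large $m$ the geodesic $k_m$ follows each of the $2g$ arcs across this part, and therefore crosses every simple closed geodesic. So the corresponding pointed type is irreducible.

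Moreover, the Euclidean diameters of the axes tend to infinity. So an axis crosses more and more of its translates by powers of $z$ inside a fixed cusp neighbourhood, and the self-intersection number of $k_m$ in $F$ is unbounded. This number is an invariant of the pointed type.
\end{proof}

\begin{crl}
For every virtual or flat knot, $A_u$ is a vector space of countably infinite dimension over $\Z_2$. For every $g$ there is a continuum of $\Z_2$-valued parities which vanish on all diagrams of genus at most $g$.
\end{crl}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:inf}, since $Q$ is finitely generated. For the second, take any function $\psi\colon\Pt_h\to\Z_2$ with $h>\max(g,g_0)$. By Lemma~\ref{lem:ext} it defines an invariant cycle which vanishes on the diagrams of genus less than $h$, and so is normalised. Different functions give different cycles, and hence different parities by Theorem~\ref{thm:nik}.
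\end{proof}

Each of these parities gives a functorial map and a parity bracket by the constructions of~\cite{IMN}.

\begin{rk}
For a classical knot regarded as a virtual one, Theorems~\ref{thm:main} and~\ref{thm:zero} give
$$
A_u^{or}\cong\Z\oplus\bigoplus_{g\ge1}\Z[\Pt_g].
$$
The projection to the first summand corresponds to the cycle $\alpha_D=[D]$, i.e.\ to the index parity, which reduces modulo~$2$ to the Gaussian parity. All parities vanish on the classical diagrams, in agreement with~\cite{IMN}. On the other hand, the Gaussian parity, which is the only non-trivial one for free knots, is one of a continuum already for the virtual unknot.
\end{rk}

\begin{thebibliography}{99}

\bibitem{Arm} M.\,A.~Armstrong, The fundamental group of the orbit space of a discontinuous group, \emph{Proc. Cambridge Philos. Soc.} {\bf 64} (1968), pp.~299--301.

\bibitem{BR} H.\,U.~Boden, W.~Rushworth, Minimal crossing number implies minimal supporting genus, arXiv:2012.09000.

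\bibitem{CKS} J.\,S.~Carter, S.~Kamada, M.~Saito, Stable equivalence of knots on surfaces and virtual knot cobordisms, \emph{J. Knot Theory Ramifications} {\bf 11} (2002), pp.~311--322.

\bibitem{CFS} V.~Chernov, D.~Freund, R.~Sadykov, Minimizing intersection points of curves under virtual homotopy, arXiv:1708.03064.

\bibitem{Eps} D.\,B.\,A.~Epstein, Curves on 2-manifolds and isotopies, \emph{Acta Math.} {\bf 115} (1966), pp.~83--107.

\bibitem{FM} B.~Farb, D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{Hat1} A.~Hatcher, Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds, \emph{Topology} {\bf 15} (1976), pp.~343--347.

\bibitem{Hat2} A.~Hatcher, A proof of the Smale conjecture, \emph{Ann. of Math.} {\bf 117} (1983), pp.~553--607.

\bibitem{IMN} D.\,P.~Ilyutko, V.\,O.~Manturov, I.\,M.~Nikonov, Virtual knot invariants arising from parities, \emph{Banach Center Publ.} {\bf 100} (2014), pp.~99--130, arXiv:1102.5081.

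\bibitem{IMN2} D.\,P.~Ilyutko, V.\,O.~Manturov, I.\,M.~Nikonov, Parity in knot theory and graph-links, \emph{J. Math. Sci.} {\bf 193} (2013), pp.~809--965.

\bibitem{JS} W.~Jaco, P.~Shalen, Seifert fibered spaces in 3-manifolds, \emph{Mem. Amer. Math. Soc.} {\bf 21}:220 (1979).

\bibitem{KK} N.~Kamada, S.~Kamada, Abstract link diagrams and virtual knots, \emph{J. Knot Theory Ramifications} {\bf 9} (2000), pp.~93--106.

\bibitem{Kup} G.~Kuperberg, What is a virtual link?, \emph{Algebr. Geom. Topol.} {\bf 3} (2003), pp.~587--591.

\bibitem{Man} V.\,O.~Manturov, Parity in knot theory, \emph{Matem. Sb.} {\bf 201}:5 (2010), pp.~65--110.

\bibitem{MProj} V.\,O.~Manturov, Parity and projection from virtual knots to classical knots, \emph{J. Knot Theory Ramifications} {\bf 22} (2013), 1350044.

\bibitem{MS} W.\,H.~Meeks, P.~Scott, Finite group actions on 3-manifolds, \emph{Invent. Math.} {\bf 86} (1986), pp.~287--346.

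\bibitem{NFun} I.\,M.~Nikonov, Parity functors, arXiv:2109.12230.

\bibitem{NBas} I.\,M.~Nikonov, Parity on based matrices, arXiv:2110.04915.

\bibitem{NInt} I.\,M.~Nikonov, Intersection formulas for parities on virtual knots, arXiv:2110.08392.

\bibitem{NTop} I.\,M.~Nikonov, The crossing and the arc from the topological viewpoint, arXiv:2504.18836.

\bibitem{Thu} W.\,P.~Thurston, Three-dimensional manifolds, Kleinian groups and hyperbolic geometry, \emph{Bull. Amer. Math. Soc.} {\bf 6} (1982), pp.~357--381.

\bibitem{Wal} F.~Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} {\bf 87} (1968), pp.~56--88.

\end{thebibliography}

\end{document}
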